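\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{setup}{The Setup for \S 3}

\newcommand{\alg}{{\rm alg}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Mod}{\text{\sf Mod}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\cL}{{\mathcal L}}

\begin{document}
\title[The Homotopy Exact Sequence]{A Short Proof of the Homotopy Exact Sequence for the Algebraic Fundamental Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Zhang's theorem that a smooth proper morphism with geometrically connected fibres, over any field of characteristic 0, induces an exact sequence of algebraic fundamental groups. The main tool is Grothendieck's existence theorem for coherent sheaves.
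\end{abstract}

\maketitle

\section{Introduction}

For a smooth proper family with geometrically connected fibres, the \'etale fundamental groups of a geometric fibre, of the total space and of the base form a right exact sequence \cite[Expos\'e X, Corollaire 1.4]{SGA1}. This note is about the analogue in which flat connections replace \'etale coverings.

Let $Y$ be a smooth connected scheme of finite type over a field $k$ of characteristic 0. Write $\Mod_c(D_{Y/k})$ for the category of coherent sheaves on $Y$ with a flat connection, with no regularity condition at infinity. A point $y\in Y(k)$ gives a fibre functor $E\mapsto E|_y$, whose Tannakian group is the algebraic fundamental group $\pi^{\alg}(Y,y)$. We reprove the main theorem of \cite{Zh}.

\begin{thm}[Zhang]\label{main}
Let $k$ be a field of characteristic $0$, and let $X$ and $S$ be smooth connected $k$-schemes of finite type. If $f:X\to S$ is smooth and proper with geometrically connected fibres, $x\in X(k)$ and $s=f(x)$, then
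$$\pi^{\alg}(X_s,x)\to\pi^{\alg}(X,x)\to\pi^{\alg}(S,s)\to 1$$
is an exact sequence of affine $k$-group schemes.
\end{thm}

We know of two earlier proofs. Zhang checks the criterion of \cite[Theorem A.1]{EPS}. Two of its three conditions follow from base change for the Gauss--Manin connection. The third is first obtained at a geometric generic point, from a theorem of Deligne \cite[Theorem 5.10]{EP}, by spreading out over \'etale coverings and introducing auxiliary Tannakian categories. To reach the point $s$, Zhang reduces to $k=\C$, identifies $\overline{\C(S)}$ with $\C$, and applies Ehresmann's theorem and the Riemann--Hilbert correspondence. Dos Santos \cite{dS} gives an algebraic proof in every characteristic, for $f$ projective and $k$ algebraically closed. It rests on a theory of infinitesimal equivalence relations and of direct images of stratified schemes, and was carried over to rigid varieties in \cite{LP}.

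The proof below needs none of these constructions. By an argument of Chevalley, it suffices to take $E\in\Mod_c(D_{X/k})$ and a rank one subobject $L\subseteq E|_{X_s}$, and to show that the line $L|_x$ is stable under the kernel $N$ of $\pi^{\alg}(X,x)\to\pi^{\alg}(S,s)$. We exhibit this line as the image of an $N$-equivariant map. Taylor's formula and the existence theorem extend $L$ to a subbundle $\cL$ over $\widehat{O}_{S,s}$. Seen from the generic fibre of $f$, this $\cL$ is a subconnection of a direct sum of copies of $E$. It therefore receives a non-zero map from some subobject $F\subseteq E$, and a leading coefficient of that map at $s$ is the map we want.

The new step is this passage between the special and the generic fibre (Proposition \ref{key}). The other steps use known ideas. Testing exactness on lines is the criterion of dos Santos \cite[Lemma 4.3]{dS}. The results of \S\ref{sec:surj} are in \cite[\S 3.1]{Zh}; see also \cite{Hai}. Lemma \ref{generic} is a special case of Deligne's theorem, and we claim no novelty for its proof. Lifting formally and then algebraizing is Grothendieck's method for \'etale coverings \cite[Expos\'e X, \S 2]{SGA1}. We prove all of these steps, assuming only the standard facts recalled in \S 2.

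As in \cite{Zh}, the K\"unneth formula follows.

\begin{cor}\label{kunneth}
Let $(Y,y)$ and $(S,s)$ be smooth connected schemes of finite type with rational points over a field $k$ of characteristic $0$. If $Y$ is proper, the two projections induce an isomorphism
$$\pi^{\alg}(Y\times_kS,(y,s))\cong\pi^{\alg}(Y,y)\times_k\pi^{\alg}(S,s).$$
\end{cor}

\section{Preliminaries}

\subsection{The criterion}
A homomorphism of affine group schemes over a field is a faithfully flat map onto a closed subgroup scheme, its image. So exactness amounts to equalities of closed subgroup schemes, and these can be tested on lines.

\begin{lem}[Chevalley]\label{criterion}
Let $H\subseteq N$ be closed subgroup schemes of an affine $k$-group scheme $G$. Suppose that every $H$-stable line in every finite dimensional representation of $G$ is $N$-stable. Then $H=N$.
\end{lem}

\begin{proof}
Let $I\subseteq k[G]$ be the ideal of $H$, and let $0\neq a\in I$. Choose a finite dimensional subspace $V\subseteq k[G]$ which contains $a$ and is stable under right translation by $G$. Then $W=V\cap I$ is $H$-stable. With $r=\dim W$, the line $\wedge^rW\subseteq\wedge^rV$ is $H$-stable, hence $N$-stable. So $W$, being the kernel of the map $V\to\Hom_k(\wedge^rW,\wedge^{r+1}V)$ given by the wedge product, is $N$-stable. For any $k$-algebra $C$ and $g\in N(C)$ we get $ga\in I\otimes_kC$, so $a(g)=(ga)(1)=0$. Thus $N\subseteq H$.
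\end{proof}

\subsection{The standard facts}\label{facts}
\begin{enumerate}
\item[(A)] Let $Y$ be smooth, connected and of finite type over a field $k$ of characteristic 0. Every object of $\Mod_c(D_{Y/k})$ is locally free \cite[Proposition 8.8]{Katz}. In particular, objects have finite length and objects of rank one are simple.
\item[(B)] If moreover $y\in Y(k)$, then $E\mapsto E|_y$ is a tensor equivalence from $\Mod_c(D_{Y/k})$ to the finite dimensional representations of $\pi^{\alg}(Y,y)$. Pull back of connections corresponds to restriction of representations \cite[Theorem 2.11, Corollary 2.9]{DM}.
\item[(C)] For $f$ as in Theorem \ref{main}, $f_*$ preserves coherence and $f_*O_X=O_S$ \cite[3.2.1, 7.8.8]{EGA3}.
\item[(D)] (The existence theorem.) Let $Y$ be proper over a complete noetherian local ring $(R,\m)$. Then $Q\mapsto(Q/\m^{n+1}Q)_{n\geq0}$ is an equivalence from coherent sheaves on $Y$ to compatible systems of coherent sheaves on the schemes $Y\otimes_RR/\m^{n+1}$ \cite[5.1.4]{EGA3}.
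\end{enumerate}

\section{The exactness of the homotopy sequence}

\begin{setup}
We keep the hypotheses of Theorem \ref{main}. Let $N$ be the kernel of $\pi^{\alg}(X,x)\to\pi^{\alg}(S,s)$, and let $K$ be the function field of $S$. Choose regular parameters $t_1,\dots,t_d\in O_{S,s}$ and put
$$R=\widehat{O}_{S,s}=k[[t_1,\dots,t_d]],\qquad \m=(t_1,\dots,t_d).$$
For a morphism $\Spec(C)\to S$, a subscript $C$ denotes base change. Thus an object $E\in\Mod_c(D_{X/k})$ gives a bundle $E_C$ on $X_C$ with a connection relative to $C$. In particular we have $E_K\in\Mod_c(D_{X_K/K})$ on the generic fibre and $E_s\in\Mod_c(D_{X_s/k})$ on the special fibre. Fact (A) applies to both fibres.
\end{setup}

\subsection{The surjectivity}\label{sec:surj}
We recall the Gauss--Manin connection in degree 0. Call a vector field on $X$ vertical if it kills $f^{-1}O_S$. As $f$ is smooth, a vector field $\partial$ on an open subset of $S$ has lifts $\tilde\partial$ locally on $X$. Two lifts differ by a vertical field, and lifts and vertical fields together generate the tangent sheaf of $X$. If $v$ is vertical, so is $[v,\tilde\partial]$, and every $(E,\nabla)\in\Mod_c(D_{X/k})$ satisfies
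\begin{equation}\label{bracket}
\nabla_v\nabla_{\tilde\partial}=\nabla_{\tilde\partial}\nabla_v+\nabla_{[v,\tilde\partial]}.
\end{equation}
The sheaf
$$H^0_{DR}(X/S,E)=\ker\big(f_*E\to f_*(E\otimes\Omega^1_{X/S})\big)$$
is coherent by (C), and its generic stalk is the space of horizontal sections of $E_K$. For a section $e$ of this sheaf, $\nabla_{\tilde\partial}e$ is independent of the lift, and is killed by vertical fields by \eqref{bracket}. This makes $H^0_{DR}(X/S,E)$ an object of $\Mod_c(D_{S/k})$, and makes the evaluation map $f^*H^0_{DR}(X/S,E)\to E$ horizontal. Since $f_*O_X=O_S$, we have $H^0_{DR}(X/S,f^*V)=V$ for $V\in\Mod_c(D_{S/k})$.

\begin{prop}\label{surj}
The homomorphism $\pi^{\alg}(X,x)\to\pi^{\alg}(S,s)$ is surjective.
\end{prop}

\begin{proof}
Apply Lemma \ref{criterion} to the image and the whole group $\pi^{\alg}(S,s)$. By (B), it suffices to show that for $V\in\Mod_c(D_{S/k})$, every rank one subobject $L\subseteq f^*V$ is the pull back of a subobject of $V$.

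The connection $(f^*V)_K$ is a direct sum of copies of $(O_{X_K},d)$. One of the projections $L_K\to O_{X_K}$ is non-zero, hence an isomorphism by (A). So $L_K$ has a non-zero horizontal section, and the subobject $W=H^0_{DR}(X/S,L)$ of $V$ is non-zero. Then $0\neq f^*W\subseteq L$, and so $f^*W=L$.
\end{proof}

\begin{cor}\label{invariant}
Let $E\in\Mod_c(D_{X/k})$ and $T=H^0_{DR}(X/S,E)$. Evaluation at $x$ imbeds $T|_s$ into the $N$-invariants of $E|_x$.
\end{cor}

\begin{proof}
By Proposition \ref{surj} and (B), the kernel of $f^*T\to E$ is $f^*W$ for a subobject $W\subseteq T$. By adjunction the inclusion $W\subseteq f_*E$ is the zero map, so $W=0$. Finally, $N$ acts trivially on $(f^*T)|_x=T|_s$.
\end{proof}

\subsection{Subobjects on the generic fibre}

\begin{lem}[Deligne]\label{generic}
Let $E\in\Mod_c(D_{X/k})$, and let $M\subseteq E_K$ be a simple subobject in $\Mod_c(D_{X_K/K})$. Then there are a subobject $F\subseteq E$ in $\Mod_c(D_{X/k})$ and a horizontal surjection $F_K\twoheadrightarrow M$.
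\end{lem}

\begin{proof}
Among the subobjects of $E_K$ whose composition factors are all isomorphic to $M$, choose one, $P$, of maximal rank. It is non-zero, so it has $M$ as a quotient.

For a vector field $\partial$ on a non-empty open subset of $S$, consider
$$\theta:P\to E_K/P,\qquad p\mapsto\nabla_{\tilde\partial}\,p \bmod P.$$
As $P$ is stable under vertical fields, $\theta$ is independent of the local lift $\tilde\partial$, so it is defined on all of $X_K$. It is $O_{X_K}$-linear by the Leibniz rule, and horizontal by \eqref{bracket}. The inverse image of $\theta(P)$ in $E_K$ is an extension of a quotient of $P$ by $P$, so it equals $P$ by maximality. Thus $\theta=0$, and $P$ is stable under all vector fields on $X$.

Let $F\subseteq E$ be the sheaf of sections whose restriction to $X_K$ lies in $P$. It is coherent and stable under $\nabla$. Since $X_K$ is a localization of $X$, we have $F_K=P$.
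\end{proof}

\subsection{Subobjects on the special fibre}
By a subbundle we mean a coherent subsheaf of a vector bundle with locally free quotient.

\begin{lem}\label{lift}
Let $E\in\Mod_c(D_{X/k})$, and let $L\subseteq E_s$ be a subobject in $\Mod_c(D_{X_s/k})$. Then $L$ is the restriction of a subbundle $\cL\subseteq E_R$ which is stable under the connection relative to $R$.
\end{lem}

\begin{proof}
Put $R_n=R/\m^{n+1}$, and write a subscript $n$ for base change to $R_n$. Cover $X_s$ by affine opens $U\subseteq X$ on which the $t_i$ are defined, cut out $U_s$, and extend to \'etale coordinates $t_1,\dots,t_d,y_1,\dots,y_m$. The derivations $\partial_{t_i}$, $\partial_{y_j}$ act on $E|_U$ through $\nabla$, and their actions commute. Consider the Taylor expansion
$$\tau:E(U)\to E_s(U_s)\otimes_kR_n,\qquad
\tau(e)=\sum_{|\alpha|\leq n}(\partial_t^\alpha e)|_{U_s}\otimes\frac{t^\alpha}{\alpha!},$$
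and the same map for $O_X$ in place of $E$. We have $\tau(ae)=\tau(a)\tau(e)$ and $\tau(t_i)=1\otimes t_i$, and $\tau$ commutes with the $\partial_{y_j}$. The induced map $E_n(U_n)\to E_s(U_s)\otimes_kR_n$ is a map of flat $R_n$-modules which is the identity modulo the nilpotent ideal $\m R_n$, so it is bijective. Hence $\tau$ identifies $U_n$, $E_n$ and the relative connection with the base change from $k$ to $R_n$ of $U_s$, $E_s$ and its connection.

It follows that $L_n=\tau^{-1}(L\otimes_kR_n)$ is a subbundle of $E_n|_{U_n}$ which is stable under the relative connection, that $L_{n+1}$ restricts to $L_n$, and that $L_0=L$. The operators $\partial_y^\beta\partial_t^\alpha$ with $|\alpha|+|\beta|\leq n$ generate the left $O_U$-module of differential operators of order $\leq n$, and $L$ is stable under the $\partial_{y_j}$. So the class of a local section $e$ of $E$ lies in $L_n$ if and only if
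$$(De)|_{X_s}\in L\quad\text{for every differential operator $D$ of order $\leq n$.}$$
This condition involves no coordinates. The $L_n$ therefore glue to compatible subbundles of the $E_n$ on $X_n$.

By (D), the maps $E_n\to E_n/L_n$ come from a map $q:E_R\to Q$ of coherent sheaves on $X_R$. At a point of $X_s$, the map $q$ is surjective by Nakayama's lemma. The stalk of $Q$ there is free, since a lift of a basis modulo $\m$ is a basis modulo every $\m^{n+1}$, hence a basis by Krull's intersection theorem. By properness every point of $X_R$ specializes to a point of $X_s$, so both statements hold everywhere. Thus $\cL=\ker q$ is a subbundle which restricts to $L_n$ for every $n$. The $O_{X_R}$-linear map $\cL\to Q\otimes\Omega^1_{X_R/R}$ induced by the connection vanishes on every $X_n$, so it is zero by (D).
\end{proof}

\subsection{The exactness in the middle}

\begin{prop}\label{key}
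Let $E\in\Mod_c(D_{X/k})$, and let $L\subseteq E_s$ be a non-zero subobject. Then there are a subobject $F\subseteq E$ and a non-zero $N$-equivariant linear map $F|_x\to E|_x$ with image in $L|_x$.
\end{prop}

\begin{proof}
Take $\cL\subseteq E_R$ as in Lemma \ref{lift}, with quotient map $q:E_R\to Q$.

\emph{Step 1: a map into $\cL$.} Let $B=R\otimes_{O_{S,s}}K$, the ring obtained from $R$ by inverting the non-zero elements of $O_{S,s}$. As $X_R$ is flat over $O_{S,s}$, restriction to $X_B$ is injective on local sections of any vector bundle on $X_R$. In particular $\cL_B\neq0$.

Choose a $K$-basis $(b_i)$ of $B$, and push forward along the affine morphism $X_B\to X_K$. We obtain a non-zero quasi-coherent subsheaf
$$\cL_B\subseteq E_K\otimes_KB=\bigoplus_iE_K\,b_i$$
on $X_K$, stable under the direct sum connection. It has non-zero intersection with some finite partial sum. This intersection is an object of $\Mod_c(D_{X_K/K})$, so it contains a simple subobject $M$. One of the projections imbeds $M$ into $E_K$, and Lemma \ref{generic} gives a subobject $F\subseteq E$ with a horizontal surjection $F_K\twoheadrightarrow M$.

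Put $T=H^0_{DR}(X/S,{\mathcal H}om(F,E))$, so that $T_K$ is the space of horizontal maps $F_K\to E_K$. The composite $F_K\twoheadrightarrow M\subseteq\bigoplus_iE_K\,b_i$ has components $\phi_i\in T_K$, almost all zero but not all zero. They define
$$0\neq\phi=\sum_i\phi_i\otimes b_i\in T_K\otimes_KB=T_B.$$
The corresponding map $F_B\to E_B$ has image $B\cdot M\subseteq\cL_B$. After multiplying by a non-zero element of $O_{S,s}$, we may assume that $\phi\in T_R$. The map $q\phi:F_R\to Q$ vanishes on $X_B$, so $q\phi=0$.

\emph{Step 2: a leading coefficient.} By (A), the stalk of $T$ at $s$ has a basis $\psi_1,\dots,\psi_r$. Write $\phi=\sum_ja_j\psi_j$ with $a_j\in R=k[[t_1,\dots,t_d]]$. Among the monomials which occur in some $a_j$, choose one, $t^\alpha$, of least degree $n$. Let $c_j\in k$ be its coefficient in $a_j$, and put $\psi=\sum_jc_j\psi_j$. Then $\psi$ is non-zero in $T|_s$. By Corollary \ref{invariant}, applied to ${\mathcal H}om(F,E)$, the map $\psi|_x:F|_x\to E|_x$ is non-zero and $N$-equivariant.

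Since $Q$ is flat over $R$, we have
$$\m^nQ/\m^{n+1}Q=\bigoplus_{|\beta|=n}t^\beta\,(E_s/L).$$
Let $e$ be a local section of $F$. Each term of $q\phi(e)=\sum_ja_j\,q\psi_j(e)$ lies in $\m^nQ$, and the $t^\alpha$-component of the sum is the class of $\psi(e)|_{X_s}$ in $E_s/L$. As $q\phi=0$, this class is zero. Hence $\psi(F_s)\subseteq L$, and the image of $\psi|_x$ lies in $L|_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{surj}, it remains to show that the image $H$ of $\pi^{\alg}(X_s,x)$ in $\pi^{\alg}(X,x)$ is $N$. A connection pulled back from $S$ is trivial on $X_s$, so $H\subseteq N$. By (B), an $H$-stable line in a finite dimensional representation of $\pi^{\alg}(X,x)$ has the form $L|_x\subseteq E|_x$, with $E\in\Mod_c(D_{X/k})$ and $L\subseteq E_s$ a subobject of rank one. By Proposition \ref{key} this line is the image of an $N$-equivariant map, so it is $N$-stable. Lemma \ref{criterion} gives $H=N$.
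\end{proof}

\begin{proof}[Proof of Corollary \ref{kunneth}]
Having a rational point, $Y$ is geometrically connected, so Theorem \ref{main} applies to $Y\times_kS\to S$. The projection to $Y$ gives a left inverse of the first arrow of the homotopy sequence. Both sides of the formula are therefore extensions of $\pi^{\alg}(S,s)$ by $\pi^{\alg}(Y,y)$. The map between them induces the identity on the kernel and on the quotient, so it is an isomorphism.
\end{proof}

\end{document}
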